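\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\seq}{\subseteq}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Long near-progressions in $\Z_{2^m}^n$]%
  {Sets without long near-progressions in $\Z_{2^m}^n$ \\
   are exponentially small}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that every subset of $\Z_{2^m}^n$ of size exceeding $2^{(m-c)n}$,
where $c=c(m)>0$, contains $2^m$ points $x_i$ with
$x_i-x_j\equiv(i-j)d\pmod{2(i-j)}$ for some $d$ of order $2^m$. It also
contains an exact four-term progression with difference of order $2^m$. Both
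facts follow from a general theorem on triangular systems of polynomial
equations in exponentially sparse sets.
\end{abstract}

\maketitle

\section{Background and Motivation}\label{s:intro}

Fourier analysis gave the first good estimates for sets without three-term
progressions in groups of bounded exponent: see Meshulam~\cite{M},
Sanders~\cite{S}, and Bateman and Katz~\cite{BK}. The saving in these papers
is polynomial in the dimension. Croot, Lev, and Pach~\cite{CLP} obtained an
exponential saving in $\Z_4^n$ by the polynomial method, and Ellenberg and
Gijswijt~\cite{EG} did the same in $\F_p^n$.

The main question left by this work is whether longer progressions behave in
the same way. Pach and Palincza~\cite{PP} proved an exponential bound for
six-term progressions in $\Z_6^n$, using the splitting
$\Z_6\cong\Z_2\oplus\Z_3$. Very recently Karam~\cite{K} showed that a subset
of $\Z_4^n$ with no progression of four distinct terms has size at most
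$3e^{-n/200}4^n$. On the other hand, Karingula and Lovett~\cite{KL} proved
that for $k\ge4$ every tensor whose support is the $k$-term progression
relation has full slice rank. Thus the usual form~\cite{T} of the method does
not apply beyond three terms.

In this paper we obtain exponential bounds for configurations of arbitrary
length. They are exact progressions when the length is four, and in general
they are progressions to the first order in the $2$-adic sense.

Let $k$ be a power of $2$ with $4\le k\le 2^m$. We call a sequence
$x_0,\dots,x_{k-1}\in\Z_{2^m}^n$ a \emph{near-progression} with difference
$d:=x_1-x_0$ if
\begin{equation}\label{e:near}
  x_i-x_j\equiv (i-j)d \pmod{2(i-j)},\qquad 0\le j<i<k,
\end{equation}
and, in addition,
\begin{equation}\label{e:half}
  x_{i+k/2}=x_i+(k/2)d,\qquad 0\le i<k/2.
\end{equation}
The congruence in~\eqref{e:near} is modulo the subgroup $2(i-j)\Z_{2^m}^n$.
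If $d$ has order $2^m$, then~\eqref{e:near} prescribes the position and the
value of the lowest non-zero binary digit of each of the $\binom k2$
differences. In particular, the terms are then pairwise distinct.

\begin{theorem}\label{t:main}
For every $m\ge2$ there is a constant $c>0$ with the following property. Let
$n\ge1$, and let $k$ be a power of $2$ with $4\le k\le2^m$. If
$A\seq\Z_{2^m}^n$ contains no near-progression of length $k$ whose difference
has order $2^m$, then
  $$ |A|\le 2^{(m-c)n}. $$
\end{theorem}

A near-progression of length four is the same as a four-term progression.
Hence for $m=2$ this is Karam's theorem, apart from the value of the
constant. To our knowledge all cases with $m\ge3$ are new. This includes
$k=4$, since passing to a coset of $\Z_4^n$ produces only differences of
order $4$. For $m=3$ and $k=8$ one obtains eight distinct points of $\Z_8^n$
which form a progression modulo $4$ and satisfy $x_{i+4}=x_i+4d$.

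Theorem~\ref{t:main} falls short of answering the question above. It does not
give exact five-term progressions in $\Z_8^n$, and it says nothing about
four-term progressions in $\F_5^n$. A remark in Section~\ref{s:tree} explains
where the argument stops.

We deduce Theorem~\ref{t:main} from a result that holds in every
characteristic. Fix a prime $p$ and let $V:=\F_p^n$. Given positive integers
$\ell_1,\dots,\ell_b$ with sum $m$, write
  $$ V^m=W_1\times\dots\times W_b,\qquad W_j:=V^{\ell_j}. $$
The $V$-components of a vector will be called its \emph{digits}. A
\emph{tree} is a family $y=(y_\omega)$, indexed by the non-empty binary words
$\omega$ of length $|\omega|\le b$, with $y_\omega\in W_{|\omega|}$. For
$\omega=\omega_1\dots\omega_j$ we put
  $$ x_\omega:=(y_{\omega_1},y_{\omega_1\omega_2},\dots,y_\omega)
                                      \in W_1\times\dots\times W_j. $$
The $2^b$ points $x_\omega\in V^m$ with $|\omega|=b$ are the \emph{leaves} of
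the tree. A tree is \emph{constant} if $y_\omega$ depends only on $|\omega|$.
The $t$th digit $y_{\omega,t}$ of $y_\omega$ is said to be in \emph{position}
$(|\omega|,t)$, and positions are ordered lexicographically.

A \emph{triangular system} of degree $\Delta\ge1$, with parameter $z\in V^r$,
is a system of equations
\begin{equation}\label{e:system}
  y_{\omega1,t}-y_{\omega0,t}=f_{\omega,t}(z,y),
     \qquad 1\le j\le b,\quad |\omega|=j-1,\quad 1\le t\le\ell_j,
\end{equation}
with two properties. First, each of the $n$ coordinates of $f_{\omega,t}$ is
a polynomial of degree at most $\Delta$ in $z$ and in the digits whose
positions precede $(j,t)$. Second, for $z=0$ every constant tree is a
solution. We refer to $j$ as the \emph{level} of an equation.

\begin{theorem}\label{t:tree}
For any $p$, $m$, $\Delta$, and $\delta>0$ there are $c>0$ and $n_0$ with the
following property. Suppose that $n\ge n_0$, that $A\seq V^m$ satisfies
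$|A|\ge p^{(m-c)n}$, and that a triangular system of degree $\Delta$ is
given. Then there is a polynomial $P$ on $V^r$ with
  $$ \deg P\le\delta n\qquad\text{and}\qquad P(0)=1 $$
such that, whenever $P(z)\ne0$, the system with parameter $z$ has a solution
all of whose leaves lie in $A$.
\end{theorem}

A polynomial on $V^r$ of degree less than $r(p-1)n$ sums to zero over $V^r$,
so it cannot be supported on the origin alone. With $\delta=1/2$, the theorem
therefore gives a solution with $z\ne0$. Multiplying $P$ by further factors,
one can also make $z$ a common zero of any polynomials without constant terms
whose degrees add up to less than $(r-\delta)n$.

Here are two other consequences. Take $b=m$, so that all the $\ell_j$ equal
$1$. The leaves of a tree with $y_{\omega1}-y_{\omega0}=d$ for all $\omega$
will be called a \emph{skew cube} with side $d$. For $m=2$ it has the form
  $$ (x,y),\quad (x,y+d),\quad (x+d,y'),\quad (x+d,y'+d). $$
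The first three of these points form a skew corner in the sense of
Pratt~\cite{Pr}, for which Pohoata and Zakharov~\cite{PZ} proved an
exponential bound.

\begin{corollary}\label{c:cube}
If $A\seq(\F_p^n)^m$ contains no skew cube with a non-zero side, then
$|A|\le p^{(m-c)n}$, where $c=c(p,m)>0$.
\end{corollary}

The second consequence is a power saving for a four-term polynomial
progression.

\begin{corollary}\label{c:poly}
For every prime power $q$ there is $c>0$ such that, for all sufficiently
large $N$, every set $A\seq\F_q[T]/(T^N)$ with $|A|\ge q^{(1-c)N}$ contains
four distinct elements of the form $x,\ x+d,\ x+d^2,\ x+d+d^2$.
\end{corollary}

The closest earlier work is Karam's. He sums over pairs of points in a coset
of $2\Z_4^n$, with weights that are supported on $A$ and orthogonal to all
polynomials of somewhat less than half the maximal degree. The result is a
polynomial of small degree in the difference of the pair. This is a dual form
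of the main lemma of~\cite{CLP}, and it is our basic step too. The idea of
substituting a polynomial map for the difference goes back to
Green~\cite{G}, and Petrov and Pohoata~\cite{PePo} worked with successive
digits for three-term progressions in $\Z_8^n$.

Three things are added here. We identify a class of functions that is
preserved by the basic step, so that the step can be repeated any number of
times. We allow the difference of a pair to depend on the variables being
summed over. Finally, we choose the two weights to be supported on opposite
sides of one point in a linear order, which keeps the sum from vanishing at
$z=0$.

\section{Proof of Theorem~\ref{t:tree}}\label{s:tree}

All functions in this section take values in $\F_p$. Polynomials are reduced
so that every individual exponent is at most $p-1$. Reduction does not
increase the degree in any group of variables. Two functions on a finite set
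are \emph{orthogonal} if their product sums to zero.

We begin with the choice of the weights.

\begin{lemma}\label{l:order}
Let $Y$ be a finite linearly ordered set, and let $\cL$ be a space of
functions on $Y$ with $|Y|>2\dim\cL$. Then there are a point $v^*\in Y$ and
functions $g^0,g^1$ on $Y$, both orthogonal to $\cL$, such that
$g^0(v^*)=g^1(v^*)=1$, the function $g^0$ is supported on
$\{v\colon v\le v^*\}$, and $g^1$ is supported on $\{v\colon v\ge v^*\}$.
\end{lemma}

\begin{proof}
Let $\lambda_v\in\cL^*$ denote evaluation at $v$. Those $\lambda_v$ which are
not in the span of $\{\lambda_u\colon u<v\}$ are linearly independent, so
there are at most $\dim\cL$ such points $v$. The same holds with the order
reversed. Hence for some $v^*\in Y$ we can write
  $$ \lambda_{v^*}=\sum_{u<v^*}a_u\lambda_u=\sum_{u>v^*}a_u\lambda_u. $$
Take $g^0:=1_{v^*}-\sum_{u<v^*}a_u1_u$ and
$g^1:=1_{v^*}-\sum_{u>v^*}a_u1_u$.
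\end{proof}

Write $D:=(p-1)n$, and let $M(h)$ be the number of monomials on $V$ of degree
at most $h$. For $0<\tau<1/2$ and $0<\eta<1$ we have
\begin{equation}\label{e:count}
  M\big((1/2-\tau)D\big)\le e^{-2\tau^2n}p^n
  \qquad\text{and}\qquad
  M(\eta n)\le\big(\eta^{-\eta}(1-\eta)^{-1}\big)^n.
\end{equation}
The first estimate is Hoeffding's inequality~\cite{H} for $n$ independent
exponents uniform on $\{0,\dots,p-1\}$. The second follows from
$M(h)\eta^h\le(1+\eta+\eta^2+\dotsb)^n$, and its base tends to $1$ as
$\eta\to0$.

Let $W=V^\ell$. For a monomial $v^\alpha$ on $W$, we write $|\alpha|_t$ for
its degree in the $t$th digit. Call the monomial \emph{$\tau$-low} if
$|\alpha|_t\le(1/2-\tau)D$ for at least one $t$. By~\eqref{e:count}, the
number of $\tau$-low monomials is at most
\begin{equation}\label{e:low}
  \ell e^{-2\tau^2n}|W|.
\end{equation}
A function on $W$ is \emph{$\tau$-flat} if it is orthogonal to all of them.

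For $v,f\in W$, the indicator of the equality $v=f$ is a product over the
$\ell n$ scalar coordinates, which we expand in the monomials of $f$:
\begin{equation}\label{e:delta}
  \prod_s\big(1-(v_s-f_s)^{p-1}\big)=\sum_\beta f^\beta E_\beta(v).
\end{equation}
The factors coming from one digit have total degree $D$, so $E_\beta$ has
degree at most $D-|\beta|_t$ in the $t$th digit. To a triple
$\kappa=(\alpha,\alpha',\beta)$ of exponent vectors we attach the bilinear
form
  $$ B_\kappa(G,G'):=\sum_{v,v'\in W}
                  G(v)\,G'(v')\,v^\alpha\,{v'}^{\alpha'}E_\beta(v'-v). $$
Let $\cK(h)$ be the set of those triples for which $|\alpha|_t$,
$|\alpha'|_t$, and $|\beta|_t$ are at most $h$ for every $t$. Thus
$|\cK(h)|=M(h)^{3\ell}$.

The next lemma carries out the summation over one level of a triangular
system. In it, $y=(y_{i0},y_{i1})_{1\le i\le J}\in W^{2J}$ are the variables
of that level, and $w$ is an arbitrary further group of variables.

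\begin{lemma}\label{l:level}
Let $f_1(w,y),\dots,f_J(w,y)$ be $W$-valued polynomial maps of degree at most
$\Delta$, such that the $t$th digit of each $f_i$ depends only on $w$ and on
the first $t-1$ digits of the components of $y$. Let $Q(w,y)$ be a polynomial
of degree at most $h$, let $0<\tau<1/2$, and put
  $$ h':=(1+\Delta)^\ell(h+2J\tau D). $$
Then there are polynomials $Q_{\kappa_1,\dots,\kappa_J}(w)$ of degree at most
$h'$ such that, for all $w$ and all $\tau$-flat functions $G_{i0},G_{i1}$,
\begin{multline}\label{e:level}
  \sum_{\substack{y\in W^{2J}\\ y_{i1}-y_{i0}=f_i(w,y)\ (1\le i\le J)}}
      Q(w,y)\prod_{i=1}^J G_{i0}(y_{i0})\,G_{i1}(y_{i1}) \\
   =\sum_{\kappa_1,\dots,\kappa_J\in\cK(h')}
      Q_{\kappa_1,\dots,\kappa_J}(w)\prod_{i=1}^J B_{\kappa_i}(G_{i0},G_{i1}).
\end{multline}
\end{lemma}

\begin{proof}
We first observe that if $G,G'$ are $\tau$-flat and $B_\kappa(G,G')\ne0$,
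then
\begin{equation}\label{e:split}
  |\beta|_t\le|\alpha|_t+|\alpha'|_t+2\tau D,\qquad 1\le t\le\ell.
\end{equation}
Indeed, suppose that this fails for some $t$. Then
$v^\alpha{v'}^{\alpha'}E_\beta(v'-v)$ has degree less than $(1-2\tau)D$ in
the $t$th digits of $v$ and $v'$ together. Each of its monomials is therefore
$\tau$-low in $v$ or in $v'$, and contributes zero to $B_\kappa(G,G')$.

Now detect each of the $J$ equations in~\eqref{e:level} by means
of~\eqref{e:delta}. For every choice of $\beta_1,\dots,\beta_J$, expand
  $$ Q(w,y)\prod_{i=1}^J f_i(w,y)^{\beta_i}
     =\sum_{\alpha_1,\alpha_1',\dots,\alpha_J,\alpha_J'}
        R_{\kappa_1,\dots,\kappa_J}(w)
        \prod_{i=1}^J y_{i0}^{\alpha_i}\,y_{i1}^{\alpha_i'}, $$
where $\kappa_i=(\alpha_i,\alpha_i',\beta_i)$. The left-hand side
of~\eqref{e:level} becomes
\begin{equation}\label{e:full}
  \sum_{\kappa_1,\dots,\kappa_J}R_{\kappa_1,\dots,\kappa_J}(w)
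                          \prod_{i=1}^J B_{\kappa_i}(G_{i0},G_{i1}),
\end{equation}
with no restriction on the triples $\kappa_i$.

Consider one term of~\eqref{e:full}, and write
  $$ a_t:=\sum_{i=1}^J\big(|\alpha_i|_t+|\alpha_i'|_t\big),
                                \qquad b_t:=\sum_{i=1}^J|\beta_i|_t. $$
By~\eqref{e:split}, the term vanishes for all $\tau$-flat functions unless
\begin{equation}\label{e:bt}
  b_t\le a_t+2J\tau D,\qquad 1\le t\le\ell.
\end{equation}
Discard all terms violating~\eqref{e:bt}, and also those in which
$R:=R_{\kappa_1,\dots,\kappa_J}$ is the zero polynomial. The $t$th digits of
$y$ enter the $t'$th digit of $f_i$ only if $t'>t$. Consequently, each
remaining term satisfies
\begin{equation}\label{e:at}
  a_t\le h+\Delta\sum_{t'>t}b_{t'}\quad(1\le t\le\ell),
  \qquad \deg R\le h+\Delta\sum_{t'=1}^\ell b_{t'}.
\end{equation}

For $0\le t\le\ell$, put $s_t:=h+2J\tau D+\Delta\sum_{t'>t}b_{t'}$.
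From~\eqref{e:bt} and~\eqref{e:at} we get $a_t,b_t\le s_t$ for $t\ge1$,
whence $s_{t-1}=s_t+\Delta b_t\le(1+\Delta)s_t$. It follows that
$s_0\le(1+\Delta)^\ell s_\ell=h'$. All the numbers $a_t$ and $b_t$, as well
as $\deg R$, are at most $s_0$. So in each remaining term we have
$\kappa_1,\dots,\kappa_J\in\cK(h')$ and $\deg R\le h'$. The choice of the
discarded terms did not depend on $w$ or on the functions $G_{i0},G_{i1}$,
and the lemma follows.
\end{proof}

Fix now a triangular system of degree $\Delta$ and a set $A\seq V^m$ of
density $\rho>0$. Write $U_j:=W_1\times\dots\times W_j$, with $U_0$ a single
point. Let $A_b:=A$. For $j=b,\dots,1$, let $A_{j-1}$ be the set of those
$u\in U_{j-1}$ for which the fibre
  $$ A_j(u):=\{v\in W_j\colon(u,v)\in A_j\} $$
has density at least $2^{j-1-b}\rho$ in $W_j$. By downward induction, $A_j$
has density at least $2^{j-b}\rho$ in $U_j$. In particular $A_0=U_0$, and
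\begin{equation}\label{e:fibre}
  |A_j(u)|\ge2^{-m}\rho\,|W_j|,\qquad u\in A_{j-1}.
\end{equation}

We write $y_{\le j}$ for a truncated tree $(y_\omega)_{|\omega|\le j}$. For
$u\in U_j$, we write $[u]$ for the constant truncated tree with $x_\omega=u$
for all $\omega$ of length $j$. A function $\Phi(z,y_{\le j})$ is called
\emph{$\eps$-simple} if there is a set $\cC$ of at most $e^{\eps n}$
functions on $U_j$ such that $\Phi$ is a sum of terms of the form
\begin{equation}\label{e:simple}
  Q(z,y_{\le j})\prod_{|\omega|=j}\phi_\omega(x_\omega),
     \qquad \deg Q\le\eps n,\quad \phi_\omega\in\cC.
\end{equation}
Nothing is assumed about the degrees of the functions in $\cC$.

\begin{proposition}\label{p:descent}
For every $0\le j\le b$ and $\eps>0$ there are $c>0$ and $n_0$, depending
only on $p$, $m$, $\Delta$, and $\eps$, such that if $n\ge n_0$ and
$\rho\ge e^{-cn}$, then some $\eps$-simple function $\Phi_j(z,y_{\le j})$ has
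the following two properties.
\begin{itemize}
\item[(i)] If $\Phi_j(z,y_{\le j})\ne0$, then $y_{\le j}$ extends to a tree
  which has all its leaves in $A$ and satisfies the
  equations~\eqref{e:system} of all levels greater than $j$.
\item[(ii)] $\Phi_j(0,[u])=1$ for every $u\in A_j$.
\end{itemize}
\end{proposition}

\begin{proof}
We use downward induction on $j$. For $j=b$ the function
$\Phi_b:=\prod_{|\omega|=b}1_A(x_\omega)$ has all the required properties.

Suppose that the assertion holds for some $j\ge1$, and let $\eps>0$ be given.
By~\eqref{e:count}, we can choose $0<\tau<1/2$ so small that
  $$ \eta:=(1+\Delta)^m\big(\tau^2+2^m(p-1)\tau\big) $$
satisfies
\begin{equation}\label{e:tau}
  \eta\le\eps\qquad\text{and}\qquad
  M(\eta n)^{3m}e^{2\tau^2n}\le e^{\eps n}\quad(n\ge1).
\end{equation}
Apply the induction hypothesis with $\tau^2$ in place of $\eps$. It gives a
$\tau^2$-simple function $\Phi_j$, with an associated set $\cC$ of at most
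$e^{\tau^2n}$ functions on $U_j$. We may assume that $c\le\tau^2/2$.

Order $V$ arbitrarily, and order $W_j=V^{\ell_j}$ lexicographically, the
first digit being compared first. For $u\in A_{j-1}$, let $\cL_u$ be the
space of functions on $A_j(u)$ spanned by the products $\phi(u,v)v^\alpha$,
where $\phi\in\cC$ and $v^\alpha$ is $\tau$-low. By~\eqref{e:low}
and~\eqref{e:fibre}, for $n$ large enough we have
  $$ 2\dim\cL_u\le2me^{-\tau^2n}|W_j|
                    <2^{-m}e^{-\tau^2n/2}|W_j|\le|A_j(u)|. $$
Lemma~\ref{l:order} now gives a point $v_u^*\in A_j(u)$ and functions
$g_u^0,g_u^1$, which we extend by zero to $W_j$. For $u\notin A_{j-1}$ we let
$g_u^0=g_u^1=0$. Then, for all $u\in U_{j-1}$ and $\phi\in\cC$,
\begin{equation}\label{e:flat}
  \text{the functions $g_u^0\,\phi(u,\cdot)$ and $g_u^1\,\phi(u,\cdot)$
                                                      are $\tau$-flat.}
\end{equation}
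Define
\begin{equation}\label{e:step}
  \Phi_{j-1}(z,y_{\le j-1}):=\sum\Phi_j(z,y_{\le j})
     \prod_{|\omega|=j-1}g^0_{x_\omega}(y_{\omega0})\,
                         g^1_{x_\omega}(y_{\omega1}),
\end{equation}
where the sum is over all $(y_{\omega0},y_{\omega1})_{|\omega|=j-1}$
satisfying the equations of level $j$. If the sum is non-zero, then so is one
of its terms. Hence~(i) for $\Phi_{j-1}$ follows from~(i) for $\Phi_j$.

To verify~(ii), let $z=0$ and $y_{\le j-1}=[u]$ with $u\in A_{j-1}$. In any
non-zero term of~\eqref{e:step} we have
\begin{equation}\label{e:squeeze}
  y_{\omega0}\le v_u^*\le y_{\omega1},\qquad|\omega|=j-1.
\end{equation}
We show by induction on $t$ that all these vectors agree with $v_u^*$ in
their first $t$ digits. Suppose that this is true for $t-1$. Then all digits
in the positions preceding $(j,t)$ are those of a constant tree. The maps
$f_{\omega,t}$ depend on no other digits, and constant trees solve the system
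for $z=0$. Hence $f_{\omega,t}(0,y)=0$, and so
$y_{\omega0,t}=y_{\omega1,t}$. Since the first $t-1$ digits of the three
vectors in~\eqref{e:squeeze} agree, the $t$th digit of $v_u^*$ lies between
$y_{\omega0,t}$ and $y_{\omega1,t}$, and is therefore equal to both. This
completes the induction. Thus only the constant extension $[(u,v_u^*)]$ can
contribute to~\eqref{e:step}. It does satisfy the equations, and its
contribution is $\Phi_j(0,[(u,v_u^*)])=1$.

It remains to show that $\Phi_{j-1}$ is $\eps$-simple. Write $\Phi_j$ as a
sum of terms~\eqref{e:simple}, and substitute one such term
into~\eqref{e:step}. We apply Lemma~\ref{l:level} with $W=W_j$, $J=2^{j-1}$,
$h=\tau^2n$, and $w=(z,y_{\le j-1})$, so that $h'\le\eta n$. For a given
value of $w$, the functions
  $$ G_{\omega0}:=g^0_{x_\omega}\,\phi_{\omega0}(x_\omega,\cdot),\qquad
     G_{\omega1}:=g^1_{x_\omega}\,\phi_{\omega1}(x_\omega,\cdot) $$
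are $\tau$-flat by~\eqref{e:flat}. The polynomials provided by the lemma do
not depend on these functions. Consequently, $\Phi_{j-1}$ is a sum of terms
  $$ Q'(z,y_{\le j-1})\prod_{|\omega|=j-1}\psi_\omega(x_\omega),
                                             \qquad\deg Q'\le\eta n, $$
in which each $\psi_\omega$ is one of the functions
  $$ u\mapsto B_\kappa\big(g_u^0\,\phi(u,\cdot),\,g_u^1\,\phi'(u,\cdot)\big),
                        \qquad\kappa\in\cK(\eta n),\quad\phi,\phi'\in\cC. $$
There are at most $M(\eta n)^{3m}e^{2\tau^2n}$ such functions, and
by~\eqref{e:tau} the function $\Phi_{j-1}$ is $\eps$-simple.

For fixed $m$ there are only finitely many choices of $j$ and
$\ell_1,\dots,\ell_b$, so the constants can be taken to be independent of
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
Apply Proposition~\ref{p:descent} with $j=0$ and $\eps=\delta$, and divide
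the resulting constant $c$ by $\log p$. Functions on $U_0$ are constants, so
$P:=\Phi_0$ is a polynomial in $z$ of degree at most $\delta n$. Since
$A_0=U_0$, property~(ii) gives $P(0)=1$. By property~(i), every $z$ with
$P(z)\ne0$ admits a solution of the whole system with all leaves in $A$.
\end{proof}

\begin{remark}
The argument needs the equations at each position to link the digits in
disjoint pairs. The indicator of one equation has degree $D$, and two flat
weights account for almost all of it; this is the content
of~\eqref{e:split}. In a five-term progression in $\Z_8^n$, the top digits of
$x$, $x+2d$, and $x+4d$ are linked by two equations. Their indicator has
degree $2D$, while three flat weights account for just under $3D/2$. The
degree left over exceeds $D/2$, and the proof above cannot continue.
\end{remark}

\section{Proofs of Theorem~\ref{t:main} and the Corollaries}\label{s:appl}

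We always apply Theorem~\ref{t:tree} with $r=1$ and $\delta=1/2$. As noted
after its statement, this yields a solution with $z\ne0$. In
Theorem~\ref{t:main} and Corollary~\ref{c:cube} it is enough to consider
large $n$: the set $A$ is a proper subset of the group, so any finite number
of values of $n$ can be included by decreasing $c$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p=2$ and $k=2^b$, so that $2\le b\le m$. Identify $\Z_{2^m}^n$ with
$V^m$ by means of binary expansion, starting from the least significant
digit. We write $\langle x\rangle_s\in V$ for the digit of $x$ at $2^s$,
where $0\le s<m$. Take
  $$ \ell_1=\dots=\ell_{b-1}=1,\qquad\ell_b=m-b+1. $$
Denote the leaf $x_{\omega_1\dots\omega_b}$ by $x_i$, where
$i=\omega_1+2\omega_2+\dots+2^{b-1}\omega_b$.

At each level $j<b$ we impose the equations $y_{\omega1}-y_{\omega0}=z$. At
level $b$ we impose~\eqref{e:half}; that is, $x_{i+k/2}=x_i+e$ for
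$0\le i<k/2$, where $e:=2^{b-1}(x_1-x_0)$. The two sides of this equation
agree automatically modulo $2^{b-1}$. It is therefore equivalent to the
following equations in $V$:
\begin{equation}\label{e:carry}
  \langle x_{i+k/2}\rangle_s-\langle x_i\rangle_s
     =\big\langle(x_i\bmod2^s)+e\big\rangle_s,\qquad b-1\le s<m.
\end{equation}
Since $b\ge2$, the residue of $e$ modulo $2^{s+1}$ is determined by those of
$x_0$ and $x_1$ modulo $2^s$. Thus each coordinate of the right-hand side
of~\eqref{e:carry} is a function of at most $3s$ bits, all in earlier
positions. It is, in particular, a polynomial of degree at most $3m$ in these
bits. For $z=0$ all our equations are satisfied by the constant trees. We
have therefore defined a triangular system of degree $3m$.

Suppose that $|A|>2^{(m-c)n}$, with $c$ as in Theorem~\ref{t:tree} and $n$
large. Then the system has a solution with $z\ne0$ and with
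$x_0,\dots,x_{k-1}\in A$. The element $d:=x_1-x_0$ reduces to $z$ modulo $2$,
so it has order $2^m$. Condition~\eqref{e:half} holds by construction.

To check~\eqref{e:near}, let $i>j$, and let $2^s$ be the largest power of $2$
dividing $i-j$. If $s=b-1$, then $i=j+k/2$ and we use~\eqref{e:half}. If
$s<b-1$, then the words corresponding to $i$ and $j$ first differ in their
$(s+1)$st letter. Hence $x_i\equiv x_j\pmod{2^s}$ and
$\langle x_i\rangle_s-\langle x_j\rangle_s=z$, which gives
  $$ x_i-x_j\equiv2^sd\equiv(i-j)d\pmod{2^{s+1}}. $$
So $x_0,\dots,x_{k-1}$ is a near-progression in $A$ with difference of order
$2^m$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cube}]
With $b=m$, the equations $y_{\omega1}-y_{\omega0}=z$ form a triangular
system of degree $1$, and the leaves of any solution form a skew cube with
side $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
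Write $R:=\F_q[T]/(T^N)$, $a:=\lfloor N/5\rfloor$, and $s:=N-4a$, so that
$a\le s\le a+4$. The configuration is invariant under translations of $x$.
Passing to a suitable coset, we may therefore assume that $A$ is a subset of
the ideal $T^sR$ of density at least $q^{-cN}$.

Split the coefficients of $T^s,\dots,T^{N-1}$ into four consecutive blocks of
length $a$, in increasing order. This identifies $T^sR$ with $V^4$, where
$V=\F_q^a$ is regarded as a vector space over the prime field. Take $b=2$,
$\ell_1=1$, and $\ell_2=3$. Let $d:=x_{10}-x_{00}$, and impose the equations
  $$ y_1-y_0=z,\qquad x_{01}-x_{00}=d^2,\qquad x_{11}-x_{10}=d^2. $$
Since $T^s$ divides $d$, the coefficient of $T^i$ in $d^2$ involves only the
coefficients of $d$ with indices at most $i-s\le i-a$. Thus the first digit
of $d^2$ is zero, and every other digit is a quadratic map of the earlier
digits of $d$. So we have a triangular system of degree $2$.

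For $c$ small and $N$ large, Theorem~\ref{t:tree} gives a solution with
$z\ne0$ and leaves in $A$. With $x:=x_{00}$, the leaves are $x$, $x+d$,
$x+d^2$, and $x+d+d^2$. As $z\ne0$, the order $\nu$ of $d$ at $T=0$ satisfies
$0<\nu<s+a$. For $a\ge4$ we then have $2\nu<2s+2a\le N$. Hence $d$ and $d^2$
are non-zero and have different orders, and the four leaves are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M.~Bateman and N.~H.~Katz,
  \emph{New bounds on cap sets},
  J. Amer. Math. Soc. \textbf{25} (2012), 585--613.

\bibitem{CLP} E.~Croot, V.~F.~Lev, and P.~P.~Pach,
  \emph{Progression-free sets in $\Z_4^n$ are exponentially small},
  Ann. of Math. (2) \textbf{185} (2017), 331--337.

\bibitem{EG} J.~S.~Ellenberg and D.~Gijswijt,
  \emph{On large subsets of $\F_q^n$ with no three-term arithmetic
  progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem{G} B.~Green,
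  \emph{S\'ark\"ozy's theorem in function fields},
  Q. J. Math. \textbf{68} (2017), 237--242.

\bibitem{H} W.~Hoeffding,
  \emph{Probability inequalities for sums of bounded random variables},
  J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{K} T.~Karam,
  \emph{A rank on order-$4$ tensors and exponentially small density for
  subsets of $\Z_4^n$ without $4$-term progressions},
  arXiv:2612.27199 (2026).

\bibitem{KL} S.~R.~Karingula and S.~Lovett,
  \emph{Limitations of the slice rank method in additive combinatorics},
  arXiv:2609.27044 (2026).

\bibitem{M} R.~Meshulam,
  \emph{On subsets of finite abelian groups with no $3$-term arithmetic
  progressions}, J. Combin. Theory Ser. A \textbf{71} (1995), 168--172.

\bibitem{PP} P.~P.~Pach and R.~Palincza,
  \emph{Sets avoiding six-term arithmetic progressions in $\Z_6^n$ are
  exponentially small}, SIAM J. Discrete Math. \textbf{36} (2022).

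\bibitem{PePo} F.~Petrov and C.~Pohoata,
  \emph{Improved bounds for progression-free sets in $C_8^n$},
  Israel J. Math. \textbf{236} (2020).

\bibitem{PZ} C.~Pohoata and D.~Zakharov,
  \emph{On skew corner-free sets}, preprint (2024).

\bibitem{Pr} K.~Pratt,
  \emph{On generalized corners and matrix multiplication},
  Innovations in Theoretical Computer Science (ITCS 2024).

\bibitem{S} T.~Sanders,
  \emph{Roth's theorem in $\Z_4^n$},
  Anal. PDE \textbf{2} (2009), 211--234.

\bibitem{T} T.~Tao,
  \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt
  capset bound}, blog post, 18 May 2016.

\end{thebibliography}

\end{document}
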